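\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Proposition}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Corollary}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Thm]{Definition}
\newtheorem{Remark}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\m}{\mathfrak m}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\II}{\mathrm{II}}

\begin{document}

\title{Generic Blum Linking Structures in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

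\begin{abstract}
Damon and Gasparovic proved that a generic configuration of regions in
$\R^{n+1}$ has a Blum linking structure when $n+1\le 7$. We remove the
restriction on the dimension. For every $n$, and for an open dense set of
configurations of each type, the medial axes, the spherical axis and the
linking correspondence have finite Whitney stratifications, which extend to
the corners and to infinity. Linking is transverse, and the linking structure
is topologically stable. The proof rests on a generic stability theorem for
sets and finite maps defined from a smooth map by a first-order formula.
We also show that the strongest form of stability is false: for every $n\ge2$,
the internal and external medial correspondences, taken together, have
topological moduli on an open set of configurations.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega_1,\dots,\Omega_q$ be compact regions in $\R^{n+1}$, which may share
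faces, edges and corners, and let $\Omega_0$ be the closure of their
complement. Each region has a Blum medial axis, formed by the centers of its
maximal balls. Following normal lines from these axes, through the boundaries,
to the medial axis of $\Omega_0$ links each region to its neighbors. Damon and
Gasparovic \cite{DG} organized these data into the \emph{Blum linking structure}
and used it to measure the relative position of the regions; see also
\cite{DG2}. Their main theorems \cite[\S4]{DG} state that, \emph{for
$n+1\le7$}, the structure exists and has generic linking properties for an open
dense set of configurations inside a given compact region.

The bound comes from the classification of singularities, which also underlies
the normal forms of Buchner \cite{Bu} for cut loci and of Mather \cite{Ma} for
medial axes. For a single family of distance-squared functions, Looijenga
\cite{L} and Wall \cite{Wa} obtained transversality and topological stability
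in all dimensions, and Yomdin \cite{Yo} studied the local structure of a
generic medial axis. Linking involves several such families at the same
boundary point. They form a divergent diagram, to which that theory does not
apply, and we know of no extension of the theorems of \cite{DG} beyond $\R^7$.

Theorem \ref{main} gives such an extension to every dimension, with corners
allowed and with no bounding region. It has two further conclusions. First, the
whole boundary carries a single finite Whitney stratification adapted to
linking; in \cite{DG} the Whitney conditions are proved, in general, only within
certain groups of strata. Second, the linking map together with this
stratification is topologically stable.

One would most like a single homeomorphism of the boundary that respects the
internal and external medial correspondences at once. Theorem \ref{moduli}
shows that this is impossible on an open set of configurations, for every
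$n\ge2$. We do not settle that question for plane configurations.

\subsection*{Overview of the Genericity and Stability Results}

The definitions and statements are in \S\S\ref{S2}--\ref{S3}. The proofs have
three ingredients.

First, in \S\ref{S4}, we prove transversality for finite clusters of tangent
spheres, on a dense set of configurations. This follows the perturbation method
of \cite{L,Wa,DG}, but uses no list of singularities.

Second, in \S\S\ref{S5}--\ref{S6}, we show that every first-order construction
from a smooth map is Whitney stratified and stable on an open dense set of maps.
The idea of using interpolation to extend multijets across the diagonal is due
to Grigoriev and Yakovenko \cite{GY}. Grigoriev \cite{Gr} used it to show that
each function in a residual set generates an o-minimal structure. Kergin
interpolation, which we use, was applied to multijets by Ancona and Letendre
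\cite{AL}, and the fiber cutting in Lemma \ref{cut} is adapted from subanalytic
geometry. What we add is to stratify the product with the function space before
making any genericity assumption. This gives openness and stability, also where
contact points collide or approach a corner. The main theorem is deduced in
\S\ref{S7}.

Third, in \S\ref{S8}, we obtain moduli from the rotation angle of a pair of
involutions. The relation between divergent diagrams of folds and pairs of
involutions is well known; see \cite{MMT} and the earlier work of Teixeira
cited there. Obstructions to \emph{smooth} equivalence of medial axes are
studied in \cite{D2}.

\section{Multi-Region Configurations and Their Linking Maps}\label{S2}

\subsection*{Local Models}
We use the configurations of \cite[\S2]{DG}. A model $\Delta$ consists of compact
regions $\Delta_1,\dots,\Delta_q$, with exterior $\Delta_0$. For a boundary
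point $p$, let $I(p)$ be the set of $i\ge0$ with $p\in\Delta_i$. In a smooth
chart centered at $p$, one of the following holds.
\begin{itemize}
\item[(P)] $\Delta_i=\{y_i\le y_j\text{ for all }j\in I(p)\}$ for $i\in I(p)$.
\item[(Q)] $|I(p)|\ge3$, there is a \emph{flat} index $i_*\ne0$ with
$\Delta_{i_*}=\{z\le0\}$, and for the other $i\in I(p)$,
$\Delta_i=\{z\ge0,\ y_i\le y_j\text{ for all }j\in I(p)\setminus\{i_*\}\}$.
\end{itemize}
Here $z$ and the $y_i$ are linear forms. For fixed $i$ the differences
$y_i-y_j$, together with $z$ in case (Q), are independent. Thus every region,
including $\Delta_0$, is a manifold with corners. The points with $|I(p)|=2$
form the \emph{open faces}. The points of type (Q) with given $I(p)$ and $i_*$
form a \emph{$Q$-stratum}, which lies in the smooth part of
$\partial\Delta_{i_*}$.

A configuration of type $\Delta$ is given by $\Phi\in\Emb(\Delta,\R^{n+1})$,
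with the $C^\infty$ topology. Smooth maps on $\Delta$ are restrictions of
smooth maps on $\R^{n+1}$. We put $\Omega_i=\Phi(\Delta_i)$ for $i>0$,
$\cB_i=\partial\Omega_i$ for $i\ge0$, and $\cB=\bigcup\cB_i$.

\subsection*{Center Maps and the Linking Flow}
Let $\D=\R^{n+1}\cup S^n$ be the radial compactification, identified with the
closed unit ball by $y\mapsto y/\sqrt{1+|y|^2}$. At a smooth point
$x\in\cB_i$, let $\nu_i(x)$ be the unit normal into $\Omega_i$, and let
$r_i(x)\in(0,\infty]$ be the radius of the largest ball in $\Omega_i$ tangent
at $x$. We count half-spaces as balls; they occur only for $i=0$. Define
\[
c_i:\cB_i\to\D,\qquad c_i(x)=x+r_i(x)\nu_i(x),
\]
with $c_i(x)=\nu_i(x)\in S^n$ if $r_i(x)=\infty$. At corners of $\Omega_i$ put
$r_i=0$ and $c_i(x)=x$.

A ball in $\Omega_i$ is \emph{maximal} in this sense if and only if it is a
half-space, has two points of contact with $\cB_i$, or has a degenerate
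contact. Apart from the corners, the fibers of $c_i$ are the contact sets of
the maximal balls. The medial axis is $M_i=c_i(\cB_i)\cap\R^{n+1}$, and the
unlinked region is $\cB_\infty=c_0^{-1}(S^n)$. The spherical axis is the set of
directions in $S^n$ whose half-space has a multiple or degenerate contact.

For $i>0$, the radial map identifies the double $\tilde M_i$ of \cite{DG} with
$\cB_i$, and its projection to $M_i$ with $c_i$. The \emph{linking map}
$\lambda:\cB\to\D$ equals $c_0$ on $\cB_0$ and the identity elsewhere. Two
points are linked when they have the same finite image. The linking function is
$\ell_i(x)=r_i(x)+|\lambda(x)-x|$. The linking flow runs along the normal line
from $c_i(x)$ to $x$, and then on to $\lambda(x)$.

The next lemma holds for every embedding. Part (i) is standard, and part (ii)
is the edge-corner normal form of \cite{DG}.

\begin{Lemma}\label{elem}
\begin{itemize}
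\item[(i)] The maps $c_i$ and $\lambda$ are continuous. The map
$(x,t)\mapsto x+t\nu_i(x)$, for $x$ smooth and $0\le t<r_i(x)$, is a
diffeomorphism onto $\Omega_i\setminus M_i$.
\item[(ii)] Near a corner there are coordinates in which
$\Omega_i=\{d_1,\dots,d_l\ge0\}$ and $M_i$ is the subset where $\min_j d_j$ is
attained at least twice.
\item[(iii)] Let $S$ be a submanifold of the smooth part of $\cB_i$ on which
$r_i$ is finite and smooth and $c_i$ is an immersion. Then
$(x,t)\mapsto x+tr_i(x)\nu_i(x)$ is an immersion on $S\times[0,1]$.
\end{itemize}
\end{Lemma}

\begin{proof}
No ball in $\Omega_i$ touches a corner. Taking limits of balls shows that $r_i$
is upper semicontinuous and tends to $0$ at the corners. If $0<t<r_i(x)$, the
tangent ball of radius $t$ touches $\cB_i$ only at $x$, and nondegenerately. By
the inverse function theorem this persists near $(x,t)$. This gives lower
semicontinuity and the diffeomorphism, which is onto because every point has a
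nearest boundary point. The map $\lambda$ is continuous because $\cB_0$ meets
the closure of $\cB\setminus\cB_0$ only in corners of $\Omega_0$.

For (ii), take for $d_j$ the signed distances to smooth extensions of the faces.

For (iii) only $t=1$ remains. Drop the index $i$, and let $A$ be the shape
operator, so that $dc(v)=(I-rA)v+dr(v)\nu$. We must show that $(I-rA)v\ne0$ for
a unit vector $v\in T_xS$. Suppose otherwise. Along the geodesic in direction
$v$, the squared distance to $c(x)$ has a degenerate minimum. Its third
derivative therefore vanishes, which says that $(\nabla\II)(v,v,v)=0$. Extend
$v$ to a vector field on $\cB_i$ with $\nabla v=0$ at $x$. The function
$|v|^2-r\,\II(v,v)$ is nonnegative on $S$ and vanishes at $x$. Differentiating
along $v$ gives $dr(v)=0$. Hence $dc(v)=0$, a contradiction.
\end{proof}

\section{Blum Linking Structures for Generic Configurations}\label{S3}

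\subsection*{Contact Types}
Let $\m$ be the maximal ideal in the ring of smooth germs on $(\R^n,0)$. Call a
set of jets \emph{invariant} if it is preserved by changes of coordinates and by
multiplication by positive constants. The following partition takes the place of
the list of singularities.

\begin{Lemma}\label{types}
For large $k$ there is a finite partition of $\m^2/\m^{k+1}$ into invariant
semialgebraic manifolds, called \emph{types}, such that:
\begin{itemize}
\item[(a)] a type which meets the closure of another has smaller dimension;
\item[(b)] on a type $W$ of codimension $\cd(W)\le n+1$, the Hessian rank and
the Milnor number are constant, and the latter is less than $k$;
\item[(c)] for such $W$, if $j^kf\in W$ and $\xi$ is a vector field with
$\xi(0)\neq0$, then $j^k(\xi f)\notin T_{j^kf}W$.
\end{itemize}
It can be chosen compatible with any finite family of invariant semialgebraic
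sets.
\end{Lemma}

We fix such a partition. It can be chosen so that the simple orbits of
codimension at most $n+1$ are types; then $\cd(A_l)=l-1$. We write balls as
$\{f<0\}$, where $f$ belongs to the $(n+2)$-manifold
\[
\mathfrak S=\{f(y)=a_2|y|^2+\langle a_1,y\rangle+a_0\ :\ |a_1|^2-4a_0a_2=1\}.
\]
We call $f$ \emph{flat} if $a_2=0$, and \emph{round} otherwise. Note that
$|\nabla f|=1$ on $\{f=0\}$.

A maximal ball in $\Omega_i$ with contact points $x_1,\dots,x_m$ has type
$\alpha=(W_1,\dots,W_m)$ if the $k$-jet of $f|\cB_i$ at $x_p$ lies in $W_p$. We
record separately whether the ball is round or flat, and we put
\[
\cd(\alpha)=m-1+\sum_p\cd(W_p).
\]
Let $\Sigma^\alpha_{M_i}\subset\D$ be the set of centers of such balls, and
$\Sigma^\alpha_{\cB_i}$ the set of their contact points of type $W_1$.

\subsection*{Existence and Stability}

\begin{Thm}[Blum Linking Structures in All Dimensions]\label{main}
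Let $n\ge1$ and let $\Delta$ be a model configuration in $\R^{n+1}$. There is
an open dense set $\cG\subset\Emb(\Delta,\R^{n+1})$ such that the following
hold for $\Phi\in\cG$.
\begin{enumerate}
\item \emph{Types.} Every maximal ball has at most $n+2$ contact points. Each
$\Sigma^\alpha_{M_i}$ is a submanifold of codimension $\cd(\alpha)$ in
$\R^{n+1}$, or in $S^n$ in the flat case. Each $\Sigma^\alpha_{\cB_i}$ is a
submanifold, on which $c_i$ is a local diffeomorphism to $\Sigma^\alpha_{M_i}$.

\item \emph{Generic linking.} Let $u\in\Sigma^\alpha_{M_i}$, $i\ge0$, have
contact points $x_1,\dots,x_m$. If $x_p$ is on an open face shared with
$\Omega_j$, let $N_p$ be the manifold $\Sigma^{\beta_p}_{\cB_j}$ through $x_p$.
Otherwise let $N_p$ be its $Q$-stratum. Then $N_p$ is transverse in $\cB_i$ to
the type manifold of $\Omega_i$ through $x_p$. The images under $c_i$ of these
$m$ germs of intersections are in general position in $\Sigma^\alpha_{M_i}$.

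\item \emph{Medial axes.} For each $i\ge0$, the sets $\cB_i$ and $c_i(\cB_i)$
have finite Whitney stratifications, refining the partitions by type, such that
$c_i$ maps each stratum onto a stratum by a smooth covering.

\item \emph{Linking structure.} There is a finite Whitney stratification of
$\cB$, the \emph{labeled refinement}, which refines those of the $\cB_i$. There
is one of $\D$ in which the $\Omega_i$, the $M_i$ and the spherical axis are
unions of strata. The map $\lambda$ sends each stratum onto a stratum by a
smooth covering. On each stratum the $r_i$ and $\ell_i$ are smooth or
identically infinite, and each half of the linking flow is nonsingular or
constant.

\item \emph{Stability.} For $\Phi'$ near $\Phi$, the stratifications can be
chosen so that there are homeomorphisms $h:\cB\to\cB'$ and $H:\D\to\D$ with
\[
H\circ\lambda=\lambda'\circ h,
\]
which preserve strata, types, regions, medial axes and the spherical axis. Each
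stratified map $c_i$ is stable in the same sense.
\end{enumerate}
\end{Thm}

Part (2) is the generic linking of \cite[\S4]{DG}. When all the balls are round
and the $x_p$ are on open faces, it shows that the linking type
$(\alpha:\beta_1,\dots,\beta_m)$ occurs in codimension
\[
\cd(\alpha)+\sum_{p=1}^m\bigl(\cd(\beta_p)-1\bigr)
\]
in $\R^{n+1}$. This extends their codimension formula. Part (4) and Lemma
\ref{elem} give the conditions L1--L4 of \cite[\S3]{DG} for an unbounded
linking structure.

\begin{Remark}
The skeletal sets of \cite{D1,DG} are also required to have unique limiting
tangent planes along local sheets, and local pavings by manifolds with corners.
We do not assert these two properties. The first is not to be expected once
contacts of corank two occur. Subtracting a small quadratic form from a positive
quartic in two variables gives two equal minima, and their chord, which is
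normal to the medial axis, can have any direction.
\end{Remark}

\subsection*{The Limit of Stability}
In (5), the homeomorphisms used for different $c_i$ may differ. Call $\Phi$ and
$\Phi'$ \emph{strongly equivalent} if a single homeomorphism $\cB\to\cB'$
carries, for every $i\geq0$, the fibers of $c_i$ onto those of $c_i'$.

\begin{Thm}[Topological Moduli]\label{moduli}
Let $n\ge2$ and let $\Delta$ be any model. There is a nonempty open set
$\cV\subset\Emb(\Delta,\R^{n+1})$, every nonempty open subset of which meets
uncountably many strong equivalence classes.
\end{Thm}

\section{Generic Linking Properties via Transversality}\label{S4}

\subsection*{Construction of the Types}

\begin{proof}[Proof of Lemma \ref{types}]
The $k$-jets with Milnor number at least $k$ form a closed invariant algebraic
set, whose codimension tends to infinity with $k$ \cite{To}. Take $k$ so that
this codimension exceeds $n+1$. Off this set $\m^k\subset\m J(f)$, where $J(f)$
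is the Jacobian ideal. The tangent space to an invariant manifold contains
$\m J(f)$ modulo $\m^{k+1}$. So (c) depends only on $j^kf$ and $\xi(0)$, and is
an invariant condition.

Suppose (c) fails on an open subset of an invariant semialgebraic manifold of
such jets. Consider the pairs $(x,P)$, where $P$ is a polynomial of degree at
most $k$ whose Taylor expansion at $x$ lies in that subset. They form a
manifold, on which the differential of $(x,P)\mapsto P$ has a nonzero kernel
everywhere. By the constant rank theorem some fiber contains a curve. This is a
curve of critical points of $P$ with finite Milnor number, which is impossible.
Thus (c) fails only on a subset of smaller dimension.

Now descend on dimension. From a closed invariant semialgebraic set of dimension
at most $e$, remove the closure of the set of points where it is not an
$e$-manifold, or where membership in the given sets is not locally constant. If
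the codimension is at most $n+1$, also remove the closure of the set where the
Milnor number is at least $k$, where it or the rank is not locally constant, or
where (c) fails. Divide what remains according to these invariants. The removed
set is closed, invariant and of smaller dimension, so we can repeat.
\end{proof}

\subsection*{Transversality for Clusters of Spheres}
A \emph{pattern} consists of the following data.
\begin{itemize}
\item Finitely many variable spheres $f\in\mathfrak S$, distinct up to sign, each
prescribed to be round or flat.
\item Finitely many distinct variable points $x$. Each ranges over the smooth
part of some $\partial\Delta_i$, over an open face, or over a $Q$-stratum.
\item An incidence relation, in which each point is incident to one or two
spheres. A point incident to two ranges over an open face.
\item A type for each incidence.
\end{itemize}
To each incidence $(f,x)$ we assign the $k$-jet at $x$ of $f\circ\Phi$ along the
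boundary hypersurface, including its constant and linear terms. We say that
$\Phi$ is \emph{transverse to the pattern} if the resulting map, from the space
of spheres and points, is transverse to the product of the types.

\begin{Proposition}\label{trans}
The embeddings transverse to all patterns with at most $(n+3)^2$ points are
dense. For these, the contact points of each ball are affinely independent.
\end{Proposition}

\begin{proof}
There are finitely many such patterns. Consider the family $\Phi+P$, where $P$
is a small polynomial map. Take the degree so large that the $k$-jets of $P$ at
$(n+3)^2$ distinct points can be prescribed independently. A variation $V$ of
$\Phi$ changes $f\circ\Phi$ by $df(V)$, and this can be any jet. By Sard's
theorem, almost every member of the family is transverse to all patterns with
one sphere.

At a solution of such a pattern, moving the points does not change the constant
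terms to first order. Transversality therefore says that variations $\delta f$
take arbitrary values at the points $\Phi(x)$. Modulo $f$, which vanishes at
these points, the variations of a round $f$ are all the affine functions, and so
are those of a flat $f$ among flat spheres. Hence the points are affinely
independent.

For a general pattern, we may thus restrict to the open set where the points
incident to each sphere have affinely independent images. We claim that at each
solution the map is a submersion when $P$ is allowed to vary. Let $x$ be
incident to $f_1$ and $f_2$, and put $y_0=\Phi(x)$. The two spheres are tangent
at $y_0$. After a change of sign, $f_1-f_2=a|y-y_0|^2$ with $a\ne0$, so that
\[
df_1(V)-df_2(V)=2a\langle\Phi-y_0,V\rangle .
\]
The jet of $df_1(V)$ is arbitrary. As $V$ ranges over the fields with
$df_1(V)=0$, the right side ranges over $\m$, since $\ker df_1$ is the tangent
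plane at $y_0$. Variations of $P$ thus give every pair of jets with equal
constant terms. By affine independence, variations of the spheres give
arbitrary constant terms at all incidences at once. This proves the claim, and
Sard's theorem applies again.
\end{proof}

\subsection*{Consequences of Transversality}

\begin{Proposition}\label{conseq}
An embedding as in Proposition \ref{trans} satisfies (1) and (2) of Theorem
\ref{main}.
\end{Proposition}

\begin{proof}
Affine independence gives $m\le n+2$. The solutions $(f,x_1,\dots,x_m)$ of the
one-sphere pattern $\alpha$ form a manifold $I_\alpha$. Its dimension is
$n+1-\cd(\alpha)$ in the round case and $n-\cd(\alpha)$ in the flat case. In
particular, only types with $\cd(W)\le n+1$ occur.

\emph{Near a maximal ball of type $\alpha$, the points of $I_\alpha$ are exactly
the maximal balls of type $\alpha$.} We use the semicontinuity of multiplicity,
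a consequence of the preparation theorem: under a small deformation, the Milnor
numbers of the critical points near $x_p$ add up to at most that of $x_p$.

Let $(f',x')\in I_\alpha$ be nearby. By Lemma \ref{types}(b), $x_p'$ is the only
critical point of $f'|\cB_i$ near $x_p$, so it is the minimum there. Hence $f'$
defines a ball in $\Omega_i$ with contact set $\{x_p'\}$, and this ball is
maximal. Conversely, a nearby maximal ball of type $\alpha$ has $m$ contacts and
the same total Milnor number. So it has exactly one contact near each $x_p$. By
Lemma \ref{types}(a), the type of that contact is $W_p$ or has larger dimension.
The sums of the dimensions agree, so it is $W_p$.

\emph{The center and the point $x_1$ each define an immersion of $I_\alpha$.} A
tangent vector $(\delta f,\xi_1,\dots,\xi_m)$ satisfies
$j^k(\delta f+\xi_pf)\in TW_p$ for all $p$. In particular $\delta f(x_p)=0$. If
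$\delta f=0$, then all $\xi_p=0$ by Lemma \ref{types}(c). If the center is
stationary, then $\delta f$ is constant modulo $f$, and so $\delta f=0$.

If $\xi_1=0$, then $\delta f\equiv t|y-x_1|^2$ modulo $f$, and we show that
$t=0$. In the flat case, $\delta f$ is affine. If $m\ge2$, use
$\delta f(x_2)=0$. In the remaining case the Hessian at $x_1$ is degenerate.
Its rank is constant on $W_1$, so the quadratic part of every vector tangent to
$W_1$ vanishes on its kernel. Again $t=0$. Since $c_i$ is continuous, these two
italicized statements prove (1).

For (2), take the ball centered at $u$. For each $x_p$ on an open face, take
also the maximal ball on the other side, with all its contact points. The
spheres are distinct, because two spheres tangent at two points coincide. A
point is a contact of at most one maximal ball on each side. So these data,
with the remaining $x_p$ confined to their $Q$-strata, solve a pattern.

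Two of the outer balls may share a contact point. Treating it as two independent
variables only enlarges the source, and so preserves transversality. The source
is then the fiber product, over the points $x_p$, of the source for $\alpha$
with the sources for the $\beta_p$ and the $Q$-strata. A tangent vector to the
full product can therefore be corrected, by a vector tangent to the fiber
product, so as to be tangent to the solution sets. This means that
\[
(x_1,\dots,x_m):I_\alpha\longrightarrow\cB_i^m
\]
is transverse to $N_1\times\dots\times N_m$. By (1), this is statement (2).
\end{proof}

\section{Interpolation and Presented Sets}\label{S5}

In this section and the next, $\cF=C^\infty(\R^a,\R^b)$ has the compact-open
$C^\infty$ topology, and $C\subset\R^a$ is a fixed closed ball. We write
$\cP_l\subset\cF$ for the polynomial maps of degree at most $l$. The letter $E$
denotes a finite-dimensional linear subspace of $\cF$, and a subscript $E$
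denotes the part of a set lying over $E$. ``For large $E$'' means for all $E$
containing some fixed $\cP_l$.

\emph{Definable} means definable with parameters in the real exponential field.
This structure contains smooth bump functions. It is o-minimal \cite{Wi} and has
$C^\infty$ cell decomposition \cite{DM}. Every finite family of definable sets
is compatible with a finite definable Whitney stratification \cite{Loi}. We use
the resulting dimension theory freely.

\subsection*{Kergin Interpolation}
For a list $z=(z_0,\dots,z_l)$ of points of $\R^a$, repetitions allowed, put
\[
K_z\Phi(y)=\sum_{j=0}^l\int_{\sigma_j}
D^j\Phi(t_0z_0+\dots+t_jz_j)(y-z_0,\dots,y-z_{j-1})\,dt,
\]
where $\sigma_j$ is the standard simplex, of volume $1/j!$. We need the
following facts \cite{Ke,MM}.
\begin{itemize}
\item[(K1)] $K_z$ is a linear projection onto $\cP_l$. The map $K_z\Phi$ is
continuous in $(z,\Phi)$ and smooth in $z$. It is polynomial in $(z,\Phi)$ when
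$\Phi$ ranges over polynomials of bounded degree.
\item[(K2)] $K_z$ does not depend on the order of the list, and $K_zK_{z'}=K_z$
if $z$ is a sublist of $z'$.
\item[(K3)] At a point listed $r$ times, $K_z\Phi$ and $\Phi$ have the same
$(r-1)$-jet.
\end{itemize}
For $x=(x_1,\dots,x_s)$, let $K^r_x$ be interpolation with each $x_j$ listed $r$
times. By (K2),
$(K^r_{x'}-K^r_x)\Phi=(K^r_{x'}-K^r_x)K^r_{(x,x')}\Phi$. Passing to the limit
in the difference quotient gives
\begin{equation}\label{deriv}
(\partial_\xi K^r_x)\Phi=(\partial_\xi K^r_x)K^{2r}_x\Phi .
\end{equation}

\subsection*{Basic Sets and Presented Sets}

\begin{Definition}
A set $\cY\subset C^s\times\cF\times\R^N$ is \emph{basic}, of order $r$, if
\[
\cY=\{(x,\Phi,y):(x,K^r_x\Phi,y)\in Y\}
\]
for a definable $Y\subset C^s\times\cP_{rs-1}\times\R^N$. Its \emph{weight} is
$w(\cY)=\dim Y-\dim\cP_{rs-1}$. Let $\pi$ denote the projection that forgets
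$x$. A set $A\subset\cF\times\R^N$ is \emph{presented} if $A=\pi\cY$ for a basic
$\cY$. We then put
\[
\delta(A)=\limsup_{l\to\infty}\,(\dim A_{\cP_l}-\dim\cP_l).
\]
\end{Definition}

For large $E$, the map $(x,\Phi,y)\mapsto(x,K^r_x\Phi,y)$ is a submersion. By
(K2) the order can be increased, without changing the weight. Clearly
$\delta(\pi\cY)\le w(\cY)$. Concatenating lists shows that finite unions and
intersections of presented sets are presented. So are their products with $\R$,
which raise $\delta$ by one, and their coordinate projections, which do not
raise it.

If $(x_j,P_j)\to(x,K^r_x\Phi)$, then the maps $\Phi+P_j-K^r_{x_j}\Phi$ tend to
$\Phi$ and have interpolants $P_j$. Hence $\overline\cY$ is the basic set given
by $\overline Y$. Since $C^s$ is compact, $\overline A=\pi\overline\cY$, and
$(\overline A)_E=\overline{A_E}$ for large $E$. So \emph{the closure of a
presented set is presented, with the same $\delta$}.

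If $Y$ is a manifold, so is $\cY_E$. Its tangent space consists of the
$(\xi,\Psi,\eta)$ with
\begin{equation}\label{tangent}
\bigl(\xi,\ K^r_x\Psi+(\partial_\xi K^r_x)\Phi,\ \eta\bigr)\in TY .
\end{equation}
By \eqref{deriv}, its intersection with $\{\Psi=0\}$ is independent of $E$ and
depends definably on $(x,K^{2r}_x\Phi,y)$. We call $\cY$ a \emph{$d$-sheet} if
$Y$ is a manifold, $w(\cY)=d$, and $\pi$ is an immersion on $\cY_E$ for large
$E$. The empty set is allowed.

For brevity, a \emph{$d$-set} is a closed presented set with $\delta\le d$. Here
$d$ is any integer.

\begin{Lemma}\label{cut}
For every $d$-set $F$ there are a $(d-1)$-set $F'$ and a $d$-sheet $\cS$, with
$\pi\cS\subset F$, having the following property. For large $E$, the set
$(F\setminus F')_E$ is a submanifold of dimension $\dim E+d$, and $\pi$ maps
$(\cS\setminus\pi^{-1}F')_E$ onto it by a proper local diffeomorphism.
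\end{Lemma}

\begin{proof}
Write $F=\pi\cY$ with $\cY$ closed, of weight $w$. If $w<d$, take $F'=F$.
Otherwise, at smooth points let $\mathcal K=\ker d\pi$, a subspace of the space
of vectors $\xi=(\xi_1,\dots,\xi_{as})$. There is a relatively open basic
$\cU\subset\cY$, with $w(\cY\setminus\cU)<w$, which is a manifold of weight $w$
and on which all the numbers
\[
\dim\bigl(\mathcal K\cap\{\xi_1=\dots=\xi_j=0\}\bigr),\qquad 0\le j\le as,
\]
are locally constant. Write $\cU=\cU_0\sqcup\cU_+$, where $\mathcal K=0$ on
$\cU_0$ and $\mathcal K\neq0$ on $\cU_+$.

Near a point of $\cU_+$, the fiber of $\pi$ is a manifold with tangent space
$\mathcal K$. Let $j$ be the first index for which $\xi_j$ does not vanish on
$\mathcal K$. The first $j-1$ coordinates are locally constant on the fiber, and
the $j$-th can be decreased. So the lexicographically least point of a fiber,
which exists by compactness, is never in $\cU_+$. Thus
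$F=\pi(\cY\setminus\cU_+)$, and $\cY\setminus\cU_+$ is closed.

If $w>d$, then $\cU_0$ is empty, since otherwise $\delta(F)=w$. In that case we
have lowered the weight, and we repeat. If $w=d$, put $\cS=\cU_0$ and
$F'=\pi(\cY\setminus\cU)$. Over $F\setminus F'$, the map $\pi|\cS$ is a proper
surjective immersion.

It remains to remove self-intersections. The set
\[
\cW=\{(x,x',\Phi,y):(x,\Phi,y)\in\cS,\ (x',\Phi,y)\in\cS\}
\]
is basic. Its fibers over $\cS$ are discrete, so $w(\cW)\le d$. Choose a basic
manifold $\cW^\circ\subset\cW$ of weight $d$ with
$w(\cW\setminus\cW^\circ)<d$, and add the closure of
$\pi(\cW\setminus\cW^\circ)$ to $F'$. Since $\pi$ is an immersion on $\cS_E$,
both projections $\cW^\circ_E\to\cS_E$ are immersions, and hence local
diffeomorphisms. The finitely many local branches of $\pi\cS_E$ through a point
outside $F'$ therefore coincide.
\end{proof}

The conclusion of Lemma \ref{cut} persists when $F'$ is enlarged to another
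$(d-1)$-set.

\begin{Lemma}\label{sard}
Let $\cS$ be a sheet, and let $\R^N\to\R^{N'}$ be a coordinate projection. The
points where $\cS_E\to E\times\R^{N'}$ has rank less than $\dim E+e$ form a
basic set, independent of the large $E$. Its image lies in an $(e-1)$-set.
\end{Lemma}

\begin{proof}
The kernel lies in $\{\Psi=0\}$, so the first statement follows from
\eqref{tangent}. For $E=\cP_l$ the image has dimension less than $\dim E+e$, by
cell decomposition. Now take its closure.
\end{proof}

\subsection*{The Whitney Condition}
Let $\cS$ be an $e$-sheet and $\cS'$ a $d$-sheet, with $e>d$. Call
$(x,x',\Phi,y)$ \emph{irregular in $E$} if $(x',\Phi,y)\in\cS'_E$ and there are
sequences
\[
\cS_E\ni(x_j,\Phi_j,y_j)\to(x,\Phi,y),\qquad
\cS'_E\ni(x'_j,\Phi'_j,y'_j)\to(x',\Phi,y)
\]
with the following property. For some scalars $t_j$, the vectors
$v_j=t_j(\Phi_j-\Phi_j',\,y_j-y_j')$ are bounded, and their distance from
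$T_j^E=d\pi(T_{(x_j,\Phi_j,y_j)}\cS_E)$ is bounded away from zero.

\begin{Lemma}\label{whitney}
There is a $(d-1)$-set containing $(\Phi,y)$ for every irregular point in every
large $E$.
\end{Lemma}

\begin{proof}
Let $r$ be an order for both sheets. Put $L=K^{2r}_{(x,x')}$ and
$L_j=K^{2r}_{(x_j,x_j')}$, and let $\cP$ be their common range. For
$E\supset\cP$, these are projections of $E$ onto $\cP$, and $L_j\to L$.
Applying $L_j$ to $\Phi_j$ and $\Phi_j'$ preserves membership in the sheets.
By (K2), \eqref{deriv} and \eqref{tangent},
\[
T_j^E=(L_j\times\mathrm{id})^{-1}(T_j^\cP),
\]
where $T_j^\cP$ is taken at $(x_j,L_j\Phi_j,y_j)$. So the distance from $v$ to
$T_j^E$ is comparable, uniformly in $j$, to the distance from
$(L_j\times\mathrm{id})v$ to $T_j^\cP$.

It follows that $(x,x',\Phi,y)$ is irregular in $E$ if and only if
$(x,x',L\Phi,y)$ is irregular in $\cP$. In one direction, apply $L_j$ to both
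sequences. In the other, add $\Phi-L_j\Phi$ to both. Irregularity in $\cP$ is a
definable condition. Hence the irregular points form a basic set, independent
of $E$.

To bound $\delta$ for its image, take $E=\cP_l$. Decompose $\cS_E$ and $\cS'_E$
into finitely many definable cells on which $\pi$ is an embedding. Choose a
definable Whitney stratification of $E\times\R^N$ compatible with their images.
Suppose that an irregular point has $(\Phi,y)$ in a stratum $S'$ of dimension
$\dim E+d$. Then $(x',\Phi,y)$ is in an open cell of $\cS'_E$, and $S'$ is open
in the image of that cell. So $(\Phi_j',y_j')\in S'$ for large $j$.

Move the first sequence so slightly that $v_j$ and $T_j^E$ change by $o(1)$, and
pass to a subsequence. We can thus arrange that it lies in one open cell and
maps into one stratum $S$ of dimension $\dim E+e$. This contradicts Whitney's
condition (b) for $(S,S')$. So the image of the irregular set has
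$\delta\le d-1$, and we take its closure.
\end{proof}

\section{Generic Stratification and Stability Theorems}\label{S6}

\subsection*{Tame Families}
We say that a set $T$ is \emph{locally constant} on $A$ if $(T\cap A)_E$ is open
and closed in $A_E$ for large $E$.

\begin{Definition}
A set $T\subset\cF\times\R^N$ is \emph{tame} if, for every integer $d$, there are
a $d$-set $R$ and finitely many closed presented sets such that $T$ is locally
constant on $A\setminus R$ for every atom $A$ of the Boolean algebra that they
generate.
\end{Definition}

Closed presented sets are tame. Tameness is preserved by Boolean operations,
by permutations of coordinates, and by products with $\R$.

\begin{Lemma}\label{crit}
$T$ is tame if and only if, for every $d$ and every $d$-set $F$, there is a
$(d-1)$-set $F'$ such that $T$ is locally constant on $F\setminus F'$.
\end{Lemma}

\begin{proof}
Let $G$ be closed and presented. By Lemma \ref{cut}, off a $(d-1)$-set both $F$
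and $G\cap F$ are manifolds of dimension $\dim E+d$ in each large slice. So $G$
is locally constant on $F$ there. Apply this to the finitely many sets given by
the definition for $d-1$. For the converse, apply the condition repeatedly,
starting from the $N$-set $\cF\times\R^N$.
\end{proof}

\begin{Proposition}\label{proj}
The projection of a tame set $T\subset\cF\times\R^N\times\R$ to
$\cF\times\R^N$ is tame.
\end{Proposition}

\begin{proof}
Identify the last factor with $(-1,1)$ by a semialgebraic homeomorphism. This
preserves tameness: take the closures of the sets in the definition, and adjoin
$\{|t|\ge1\}$. So we may assume that $|t|<1$ on $T$.

Let $F\subset\cF\times\R^N$ be a $d$-set, and put $G=F\times[-1,1]$. By Lemma
\ref{crit} there is a $d$-set $G_1\subset G$, containing $F\times\{\pm1\}$, with
$T$ locally constant on $G\setminus G_1$. Next choose a $(d-1)$-set $G_2$ such
that $T$ is locally constant on $G_1\setminus G_2$ and Lemma \ref{cut} holds for
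$(G_1,G_2)$. Let $F'$ be a $(d-1)$-set which contains the projection of $G_2$
and the exceptional set of Lemma \ref{cut} for $F$. By Lemma \ref{sard} we can
also include in $F'$ the images of the points of $G_1\setminus G_2$ where the
projection is not an immersion.

Over $(F\setminus F')_E$, the projection of $G_1$ is a proper local
diffeomorphism. Over a small connected open set, $G_1$ is therefore the union of
the graphs of continuous functions $-1=t_0<\dots<t_l=1$. Each graph, and each
band between consecutive graphs, is either contained in $T$ or disjoint from it.
So the projection of $T$ is locally constant on $F\setminus F'$.
\end{proof}

Call a family \emph{first-order} if it is obtained from definable sets and from
the relations ``$x\in C$ and $z=\partial^\gamma\Phi(x)$'' by Boolean operations
and quantifiers over real variables. By (K3) these relations define closed
presented sets. Definable sets are Boolean combinations of closed definable
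sets. Hence \emph{first-order families are tame}, and so is any family defined
by a first-order formula from tame ones.

\begin{Corollary}\label{open}
If a tame subset of $\cF$ is dense in an open set $\cU$, then it contains an open
dense subset of $\cU$.
\end{Corollary}

\begin{proof}
Apply Lemma \ref{crit} with $N=0$ and $F=\cF$. A $(-1)$-set in $\cF$ is nowhere
dense, because polynomials are dense in $\cF$. Every segment lies in a large
$E$, so membership in the given set is constant on each convex open subset of
$\cF\setminus F'$.
\end{proof}

\subsection*{Whitney Stratifications in Families}

\begin{Proposition}\label{strat}
Given finitely many tame sets $T_j\subset\cF\times\R^N$, there are closed
presented sets $\cF\times\R^N=F_N\supset\dots\supset F_{-1}$ and an open dense
$\cG\subset\cF$ such that, over $\cG\cap E$ for large $E$:
\begin{itemize}
\item[(i)] $F_{-1}$ is empty, and $F_d\setminus F_{d-1}$ is a manifold whose
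projection to $E$ is a submersion with fibers of dimension $d$;
\item[(ii)] each pair of these manifolds satisfies Whitney's condition (b);
\item[(iii)] each $T_j$ is a union of their connected components.
\end{itemize}
\end{Proposition}

\begin{proof}
Suppose that $e$-sets $F_e$ have been chosen for $e\ge d$, with sheets $\cS_e$
for $e>d$. Lemma \ref{cut} gives a sheet $\cS_d$ and an exceptional set for
$F_d$. Let $F_{d-1}\subset F_d$ be a $(d-1)$-set that contains, within $F_d$,
this exceptional set, those of Lemma \ref{crit} for the $T_j$, and those of Lemma
\ref{whitney} for the pairs $(\cS_e,\cS_d)$. This gives (iii).

For (ii), take sequences in $F_e\setminus F_{e-1}$ and $F_d\setminus F_{d-1}$
that violate (b) at a point of the latter. Lift them to $\cS_e$ and $\cS_d$.
Along a subsequence the first lift converges, since $C$ is compact. The second
converges in $\cS_d$, by properness. The limit is an irregular point, which has
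been excluded.

Finally, the projection of $F_{-1}$ to $\cF$ lies in a $(-1)$-set. By Lemma
\ref{sard}, so do the critical values of all the projections $(\cS_d)_E\to E$.
Let $\cG$ be the complement of the union of these $(-1)$-sets.
\end{proof}

We call the $F_d$ the \emph{skeleta}. We use two standard results
\cite[Ch.~II, 5.2, 5.6, 5.7]{GWPL}. The first is Thom's isotopy lemma: a proper
map from a closed Whitney stratified set, which is a submersion on each stratum,
is locally trivial as a stratified map. The second says that the components of
the strata again form a locally finite Whitney stratification, which satisfies
the frontier condition. In particular, the generic fibers of a bounded tame
family are finite unions of connected manifolds.

\begin{Thm}[Generic Stability of Finite Maps]\label{finite}
Let $D,D'$ be closed Euclidean balls, let $\cU\subset\cF$ be open, and let
$\Gamma\subset\cF\times D\times D'$ be tame. Assume that for $\Phi\in\cU$ the
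fiber $\Gamma_\Phi$ is the graph of a continuous finite-to-one map
$g_\Phi:A_\Phi\to D'$, with $A_\Phi$ compact. Let finitely many tame families of
subsets of $D$ and of $D'$ be given. Then there is an open dense $\cG\subset\cU$
with the following properties.
\begin{itemize}
\item[(i)] For $\Phi\in\cG$, the sets $A_\Phi$ and $D'$ have finite Whitney
stratifications, compatible with the given sets, such that $g_\Phi$ maps each
stratum onto a stratum by a smooth covering. Their skeleta form tame families.
\item[(ii)] If the segment from $\Phi$ to $\Phi'$ lies in $\cG$, there are
homeomorphisms $h:A_\Phi\to A_{\Phi'}$ and $H:D'\to D'$, preserving the strata
and the given sets, with $Hg_\Phi=g_{\Phi'}h$.
\end{itemize}
\end{Thm}

\begin{proof}
We work over $\cG\cap E$, shrinking $\cG$ and enlarging $E$ finitely many times.
By Proposition \ref{strat} and the isotopy lemma, the pair formed by $\Gamma$
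and its ambient space is locally trivial. Since the fibers of $\Gamma$ are
closed, $\Gamma$ is closed. So the total map $g:A\to(\cG\cap E)\times D'$ is
continuous and proper.

We construct decreasing closed presented sets $V_d\subset\cF\times D'$, with
fibers of dimension at most $d$, starting from $\cF\times D'$. Put
$A_d=g^{-1}V_d$, and let $\Gamma_d$ be the graph over $A_d$. Both projections of
$\Gamma_\Phi$ are finite-to-one. By the constant rank theorem, they preserve the
dimension of finite unions of manifolds. So the fibers of $A_d$ and $\Gamma_d$
also have dimension at most $d$.

Suppose that $V_e$ is defined for $e\ge d$. Apply Proposition \ref{strat} in the
target, in the source and in their product, to the given sets and to all the
$V_e$, $A_e$, $\Gamma_e$. Then $V_d$, $A_d$ and $\Gamma_d$ lie in the
$d$-skeleta of these auxiliary stratifications. Let $R$ be the union of the
images in $V_d$ of:
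\begin{itemize}
\item the parts of $V_d$, $A_d$ and $\Gamma_d$ in the $(d-1)$-skeleta;
\item the remaining points of $\Gamma_d$ at which one of the two projections,
restricted to the fiber $(\Gamma_d)_\Phi$, is not an immersion.
\end{itemize}
The second set is tame, since tangent vectors are limits of secants. It is
nowhere dense in each fiber, by the constant rank theorem. So $R$ is tame, with
generic fibers of dimension less than $d$. Apply Proposition \ref{strat} to $R$,
and let $V_{d-1}$ be the intersection of $V_d$ with the resulting
$(d-1)$-skeleton. It contains $R$.

Now $V_d\setminus V_{d-1}$, $A_d\setminus A_{d-1}$ and
$\Gamma_d\setminus\Gamma_{d-1}$ are open subsets of the auxiliary $d$-strata.
Both projections of the last are local diffeomorphisms. Hence $g$ is a proper
local diffeomorphism from $A_d\setminus A_{d-1}$ to $V_d\setminus V_{d-1}$. For
$e>d$, the manifold $V_e\setminus V_{e-1}$ is a union of auxiliary strata. Those
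of top dimension are dense in it and have the same tangent spaces. So it
satisfies (b) over $V_d\setminus V_{d-1}$, and the same holds in the source.
Passing to fibers and taking components gives (i).

For (ii), choose $E$ containing the segment. The isotopy lemma gives a stratified
trivialization $H_t$ of the target over it. Each trajectory of $H_t$ stays in one
stratum, over which $g$ is a finite covering. Lifting the trajectories gives
bijections $h_t$ with $H_tg_\Phi=g_{\Phi_t}h_t$. These preserve the strata and
the given sets.

To see that $h_t$ is continuous, let $x_j\to x$ in $A_\Phi$. The preimage of the
trajectory of $g_\Phi(x)$ is a finite union of disjoint compact arcs. By
properness, the lifted trajectory of $x_j$ eventually lies in any given
neighborhood of this union. Being connected, it lies near the arc through $x$.
Hence $h_t(x_j)\to h_t(x)$. By compactness $h_t$ is a homeomorphism.
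\end{proof}

\section{Concluding the Proof of the Existence Theorem}\label{S7}

\subsection*{Definable Models}

\begin{Lemma}\label{model}
Every model configuration is carried to a definable one by a diffeomorphism of
$\R^{n+1}$.
\end{Lemma}

\begin{proof}
In a chart (P) or (Q) at $p$, put $h_{ij}=y_i-y_j$, except that
$h_{i_*j}=-h_{ji_*}=z$ in case (Q). Then
$\Delta_i=\{h_{ij}\le0\text{ for all }j\}$, and $h_{ij}>0$ on the interior of
$\Delta_j$. The array $(h_{ij})$ is a submersion onto a linear space $V_p$ of
antisymmetric arrays, which depends only on $I(p)$ and $i_*$. For a fixed index
$i$ that is not flat, the $h_{ij}$ with $j\ne i$ are coordinates on $V_p$. At
another boundary point $p'$ of the chart, the subarray indexed by $I(p')$ takes
values in $V_{p'}$.

Cover the boundaries by finitely many such charts, with arrays $h^\gamma$.
Choose definable smooth functions $\chi_\gamma\ge0$, compactly supported in the
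charts, whose sum is positive on the boundaries. Now let $h_{ij}$ denote
$\sum_\gamma\chi_\gamma h^\gamma_{ij}$, summed over the charts in which both $i$
and $j$ occur.

Near a boundary point $p$, the subarray indexed by $I(p)$ takes values in $V_p$.
It is a submersion there, because for $i$ not flat the $dh_{ij}(p)$ are positive
multiples of the independent outward conormals of the faces of $\Delta_i$. The
set $\{h_{ij}\le0,\ j\in I(p)\}$ contains $\Delta_i$ near $p$. It misses the
interiors of the other regions and is the closure of its own interior. So it
equals $\Delta_i$ near $p$.

Replace each $h^\gamma$ by a $C^1$-close polynomial map with values in the same
linear space. This gives definable functions $h'_{ij}$. Put $h^t=(1-t)h+th'$.
Near each $p$, the subarray of $h^t$ is still a submersion to $V_p$. So the
equations
\[
\partial_th^t_{ij}+dh^t_{ij}(v_t)=0,\qquad i,j\in I(p),
\]
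have a small smooth solution $v_t$ there. Patch these solutions by a fixed
partition of unity. The equation for $(i,j)$ then holds on a fixed neighborhood
of $\Delta_i\cap\Delta_j$. If the approximation is close enough, the time-one
map $\theta$ satisfies $h'_{ij}\circ\theta=h_{ij}$ near $\Delta_i\cap\Delta_j$.
So each $\theta(\Delta_i)$ is locally definable. For $i>0$ it is compact, and
hence definable.
\end{proof}

\subsection*{Proof of Theorem \ref{main}}
By Lemma \ref{model} we may assume that $\Delta$ is definable. Take
$\cF=C^\infty(\R^{n+1},\R^{n+1})$, and let $C$ contain $\Delta$ in its interior.
The maps that restrict to embeddings of $\Delta$ form an open set. Restriction to
$\Delta$ is a continuous linear surjection of Fr\'echet spaces, and so is open.
It is therefore enough to work in $\cF$.

Transversality to a pattern is a first-order property of $\Phi$, as it is a
definable condition on finite jets at finitely many points. By Proposition
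\ref{trans} and Corollary \ref{open}, transversality to all the patterns
considered there holds on an open dense set $\cU$ of embeddings. Proposition
\ref{conseq} gives (1) and (2) on $\cU$. In particular, the $c_i$ and $\lambda$
are finite-to-one. They are continuous by Lemma \ref{elem}.

The regions, their corner strata, the graphs of $c_i$ and $\lambda$, the type
manifolds and the spherical axis are all first-order families in $\D$ or
$\D\times\D$. Apply Theorem \ref{finite} to each $c_i$, with these subsets of
$\D$ and their images as the given sets. This proves (3), and the stability of
each $c_i$.

Then apply Theorem \ref{finite} to $\lambda$, adding to the given sets all the
skeleta just obtained. This gives the stratifications in (4), and it gives (5),
since $\cF$ is locally convex. On each stratum of the labeled refinement, every
$c_i$ defined there is a smooth immersion. So $r_i$ and $\ell_i$ are smooth where
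finite, and Lemma \ref{elem} gives the nonsingularity of both halves of the
linking flow. \qed

\begin{Remark}
Suppose that the configuration lies in the interior of a compact convex definable
set, such as a box or a ball. Stopping the linking flow at the boundary of this
set gives another continuous, finite-to-one, first-order map. So Theorem
\ref{finite} also gives stratification and stability for this bounded linking
structure.
\end{Remark}

\section{Moduli for the Internal and External Structures Together}\label{S8}

We now prove Theorem \ref{moduli}.

\subsection*{A Crossing of Ridges}
Use coordinates $(x,y,w,z)\in\R\times\R\times\R^{n-2}\times\R$, and write
$p=(x,y,w)$. Put
\[
\varphi(p)=\tfrac12(x^2-y^2)+\beta(w)(x^3y-xy^3),\qquad
\beta(w)=\tfrac14-|w|^2 .
\]
We have $1-\sqrt{1-|p|^2}\ge\frac12|p|^2+\frac18|p|^4$ and
$|x^3y-xy^3|\le|p|^3\min(|x|,|y|)$. Hence
$|\varphi(p)|<1-\sqrt{1-|p|^2}$ for small $p\ne0$.

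Flatten a piece of an exterior face of $\Delta$, say of $\Delta_1$, and dilate.
Then replace the flat piece by the graph of $\varphi$, cut off near $0$, with
$\Omega_1$ below and $\Omega_0$ above. We obtain an embedding $\Phi_0$ for which
the two unit balls tangent at $0$ lie in $\Omega_0$ and $\Omega_1$ and touch the
boundary only at $0$. Both contacts have type $A_3$.

Near $0$, the largest and smallest principal curvatures are simple. Let $e_0$ and
$e_1$ be their unit principal directions, and put
$\rho_i=(\nabla\II)(e_i,e_i,e_i)$. The \emph{ridges} are the sets
$R_i=\{\rho_i=0\}$. At $(0,0,w)$ we have $\rho_0=\rho_1=0$, and the Monge form
gives
\[
d\rho_0=-3\,dx+6\beta\,dy,\qquad d\rho_1=-6\beta\,dx+3\,dy .
\]
So $F=R_0\cap R_1$ is locally the codimension two manifold $\{x=y=0\}$. On $F$
define
\[
\tau=\frac{d\rho_0(e_1)\,d\rho_1(e_0)}{d\rho_0(e_0)\,d\rho_1(e_1)} .
\]
For $\Phi_0$ this equals $4\beta(w)^2$, with a strict local maximum $1/4$ at
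$w=0$.

Fix a small neighborhood $O$ of this point in the model boundary, and then a
small neighborhood $\cV$ of $\Phi_0$. For $\Phi\in\cV$, the ridges in $O$ are
transverse hypersurfaces, $d\rho_i(e_i)\ne0$, and $0<\tau<1$ on $F$. Moreover
$\tau$ attains a maximum $\Theta(\Phi)$ on $F$, and $\Theta$ is continuous.

At a point of $R_i$, the osculating ball in direction $e_i$ has a contact of type
$A_3$ and no other contact. Indeed, the splitting lemma reduces its contact
function, near the given point, to a function of one variable with positive
fourth derivative and vanishing $3$-jet. Away from that point the contact
function stays positive. Conversely, if the fiber of $c_i$ through a point of $O$
is a single point, then the contact is degenerate, and so the point lies on
$R_i$.

\subsection*{The Two Involutions}
At an $A_3$ contact $y_0$, the variations $1$, $\langle e_i,\cdot-y_0\rangle$ and
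$|\cdot-y_0|^2$ span the local algebra. So the family of spheres is a versal
unfolding. In suitable coordinates it is
$s^4+b_2s^2+b_1s+b_0+|t|^2$, with $n-1$ further parameters $v$. The maximal
balls are given by $(s^2-s_0^2)^2+|t|^2$, with contacts at $s=\pm s_0$, $t=0$.

The map from $(s_0,v)$ to the contact point $s=s_0$ is a local diffeomorphism.
Indeed, it immerses $\{s_0=0\}$ in $R_i$, by the argument for $m=1$ in
Proposition \ref{conseq}, and it sends $\partial/\partial s_0$ to a nonzero
multiple of $e_i$. Thus, near $R_i$, the fibers of $c_i$ are the orbits of a
smooth involution $\sigma_i$. Its fixed set is $R_i$, and there
\[
d\sigma_i(\xi)=\xi-2\,\frac{d\rho_i(\xi)}{d\rho_i(e_i)}\,e_i .
\]
The composition $g=\sigma_0\sigma_1$ fixes $F$ pointwise. On the normal plane to
$F$, its derivative has determinant $1$ and trace $4\tau-2$. It is therefore
conjugate to a rotation through an angle $\theta\in(0,\pi)$, where
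$2\cos\theta=4\tau-2$.

\begin{Lemma}\label{angle}
Let $\Phi,\Phi'\in\cV$, and let $h$ be a strong equivalence between them. If
$p\in F$ and $h(p)$ lies in $\Phi'(O)$, then $h(p)\in F'$ and
$\tau'(h(p))=\tau(p)$.
\end{Lemma}

\begin{proof}
Both fibers through $h(p)$ are single points, so $h(p)\in F'$. Near $p$, the map
$h$ conjugates $\sigma_i$ to $\sigma_i'$. It therefore carries $R_0$ to $R_0'$,
and the two local sides of $R_0$ to those of $R_0'$.

Choose local coordinates $(\zeta,w)$, with $\zeta\in\R^2$, such that
$F=\{\zeta=0\}$, $R_0=\{\zeta_2=0\}$, and $dg(p)$ acts on $\zeta$ as a rotation.
As $g$ fixes $F$, it changes the argument of $\zeta(p')$ by $\pm\theta+o(1)$ as
$p'\to p$, with a fixed sign.

Fix $J$. Take $p'$ very close to $p$, with none of the points
$p',gp',\dots,g^Jp'$ on $R_0$. The number of times this sequence changes sides of
$R_0$ differs from $J\theta/\pi$ by at most $2$. Its image under $h$ changes
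sides equally often. So $J|\theta-\theta'|\le4\pi$ for every $J$, and
$\theta=\theta'$.
\end{proof}

\subsection*{Concluding the Proof}
First, $\Theta$ takes only countably many values on each strong equivalence class
in $\cV$. To see this, fix a member $\Phi$ of the class and a countable base for
its boundary $\cB$. For each member $\Phi'$, choose a strong equivalence
$h':\cB'\to\cB$ and a point $p'\in F'$ where $\tau'$ is maximal. Choose a basic
open set which contains $h'(p')$ and is contained in $h'(\Phi'(O))$. If two
members receive the same basic set, Lemma \ref{angle}, applied in both
directions, shows that their values of $\Theta$ agree.

Second, $\Theta$ takes an interval of values on each nonempty open subset of
$\cV$. Take a point $p\in F$ where $\tau$ is maximal, and a Monge form at $p$
with $x$ along $e_0$ and $y$ along $e_1$. Add $\varepsilon x^3y$ to it, cut off
near $p$. The point $p$ stays in $F$. The number $d\rho_0(e_1)$ changes by
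$6\varepsilon$, and the other three factors of $\tau(p)$ do not change. So
$\Theta$ increases strictly for one sign of $\varepsilon$, and it is continuous
in $\varepsilon$.

These two statements prove Theorem \ref{moduli}. \qed

\end{document}
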